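\documentclass[10pt,a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Bethe roots and the limiting spectrum of the totally asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large scale structure of the whole spectrum of the totally asymmetric simple exclusion process on a ring of $L$ sites. At every density the spectrum, divided by $L$, converges to an explicit compact set, and the number of eigenvalues near a given point grows exponentially at an explicit rate. We prove the laws with exponents $2/5$ and $5/3$ at the origin and, at and near half filling, the formula for the envelope, as predicted by Prolhac in 2013. We also obtain a Gaussian limit law for the eigenvalues and, at half filling, the spikes of the spectral boundary. The proofs rest on the algebraic equation for the Bethe roots and on its Riemann surface.
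\end{abstract}

\noindent\textbf{Keywords:} Exclusion process; Bethe ansatz; Distribution of eigenvalues; Algebraic functions; Large deviations

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:} 82C22; 82B23, 60F10, 30F10

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) goes back to Spitzer \cite{Sp} and has become a standard example of a Markov process without detailed balance. There are $N$ particles on a ring of $L$ sites, and each of them jumps at rate one to the next site if that site is vacant. We write $H$ for minus the generator. This is a matrix of order $\binom LN$, in general not normal, with eigenvalues in the closed right half-plane. The Bethe ansatz has been used to study the spectral gap \cite{GS,GM}, the large deviations of the current \cite{DL} and the fluctuations on the relaxation time scale \cite{BL}. Its completeness is the subject of \cite{BDS,IM}.

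Most eigenvalues are of order $L$, and much less is known about them. Prolhac \cite{P13} predicted that the rescaled spectrum fills a region bounded by an explicit curve with a singularity of exponent $5/3$ at the origin. He also predicted that the density of eigenvalues is exponential in $L$, with a rate that vanishes at the origin with exponent $2/5$. His derivation uses a numerically observed labelling of the eigenvalues and a formal functional integral. Nakerst, Prosen and Haque \cite{NPH} studied the $L$ spikes that are visible on the spectral boundary. They computed them for a free fermion analogue and explained them for TASEP by a clustering of Bethe roots. To our knowledge none of these statements about TASEP has been proved. Our aim is to give a rigorous description of the spectrum on this scale.

Let $0<\rho<1$ and $h(x)=-x\log x-(1-x)\log(1-x)$, and put $\chi=\rho(1-\rho)$ and $b_c=-h(\rho)$. For $\Re\beta>b_c$ let $U=U(\beta)\in\mathbb C\setminus[0,1]$ be the solution of
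\[
\phi(U):=U(1-1/U)^{1-\rho}=e^{\beta},\qquad\text{and let}\qquad \ell=\log\frac{U}{U-1},\quad X=\Re\ell ,
\]
with principal branches. These functions extend continuously to $\Re\beta=b_c$. We denote the mean over $\theta\in\mathbb R/2\pi\mathbb Z$ by $\av{\cdot}$. A \emph{profile} is a measurable function $\eta(\theta)$ with $0\le\eta\le1$ and $\av\eta=\rho$. Following \cite{P13}, up to normalization, we set
\begin{equation}\label{eq:zg}
z_\eta(\beta)=\av{\eta(\theta)U(\beta+i\theta)},\qquad
\gamma_\eta(\beta)=\beta-\av{\eta(\theta)\ell(\beta+i\theta)}.
\end{equation}
We will see that the equation $\Re\gamma_\eta(b)=0$ has exactly one real solution $b=b(\eta)\ge b_c$. Put $z(\eta)=z_\eta(b(\eta))$ and
\[
K_\rho=\{z(\eta):\eta\text{ a profile}\},\qquad s_\rho(z)=\max\{\av{h(\eta)}:z(\eta)=z\},
\]
with $s_\rho=-\infty$ outside $K_\rho$. Finally, let $\mathcal N_L(F)$ be the number of eigenvalues $E$ of $H$ with $E/L\in F$, counted with algebraic multiplicity. In Section 2 we prove the following theorem.

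\begin{theorem}\label{thm:main}
Let $L\to\infty$ and $N/L\to\rho\in(0,1)$. For every closed set $F$ and every open set $O$ in $\mathbb C$,
\[
\limsup\frac1L\log\mathcal N_L(F)\le\sup_F s_\rho,\qquad
\liminf\frac1L\log\mathcal N_L(O)\ge\sup_O s_\rho .
\]
In particular, the spectrum of $H/L$ converges to the compact set $K_\rho$ in the Hausdorff metric.
\end{theorem}

In the same section we show that a randomly chosen eigenvalue is asymptotically a complex Gaussian variable (Theorem \ref{thm:clt}).

Section 3 deals with the edge of the spectrum. Theorem \ref{thm:entropy} gives the law $s_\rho(\varepsilon)\sim c_*\chi^{-1/5}\varepsilon^{2/5}$, with a constant $c_*$ that does not depend on $\rho$. Theorem \ref{thm:envelope} identifies the boundary of $K_\rho$ with the curve of the states with consecutive Bethe roots. We prove this globally for $\rho$ in a neighbourhood of $1/2$, and near the origin for every $\rho$, where it gives
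\begin{equation}\label{eq:53}
\Re z\sim\frac{\sqrt3\,(3\pi)^{2/3}}{10\,\chi^{1/3}}\,|\Im z|^{5/3}.
\end{equation}
For $\rho=1/2$ this is the formula of \cite{P13}, up to our choice of sign for $H$. Theorem \ref{thm:spikes} establishes the spikes at half filling.

\section{Bethe roots and the number of eigenvalues}

We begin with the level sets of $V(u)=\log|\phi(u)|=\rho\log|u|+(1-\rho)\log|u-1|$. The only critical point is $u=\rho$, with value $b_c$, and $V\le b_c$ on $[0,1]$. Hence $\phi$ is a proper map of degree one from $\{V>b_c\}\cup\{\infty\}$ onto the exterior of a disc. So $U$ is well defined, and
\begin{equation}\label{eq:ode}
U'=\frac{U(U-1)}{U-\rho}=U+\rho-1-\frac{\chi}{U-\rho},\qquad \ell'=-\frac1{U-\rho}.
\end{equation}
The Lagrange--B\"urmann theorem gives
\begin{equation}\label{eq:LB}
U=e^\beta+1-\rho+\sum_{n\ge1}c_ne^{-n\beta},\qquad c_n=\frac{(-1)^n}{n}\binom{(1-\rho)n}{n+1}.
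\end{equation}

For $b\le b_c$ the set $\{V=b\}$ consists of a left loop around $0$ and a right loop around $1$. They are separated by the line $\Re u=\rho$, and they touch at $\rho$ if $b=b_c$. Let $\omega_b=\frac1{2\pi}|\nabla V|\,|du|$ on $\{V=b\}$. For $b\ge b_c$ this is the image of $d\theta/2\pi$ under $\theta\mapsto U(b+i\theta)$. At $b=b_c$ the left loop corresponds to the arc
\[
A_0=[\pi-\pi\rho,\pi+\pi\rho].
\]
Inside the left loop, $(b-V)/\rho$ is the Green function with pole at $0$. The mean value property therefore gives, for $b\le b_c$,
\begin{equation}\label{eq:mean}
\int_{\rm left}d\omega_b=\rho,\qquad \int_{\rm left}u\,d\omega_b=\int_{\rm left}\log|u-1|\,d\omega_b=0 .
\end{equation}

On any level set $\{V=b\}$, with $X=\log|u/(u-1)|$, we have
\begin{equation}\label{eq:X}
|u|=e^{b+(1-\rho)X},\qquad |u-1|=e^{b-\rho X},\qquad \frac{d\Re u}{dX}=\chi+|u-\rho|^2 .
\end{equation}
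The last formula follows from $2\Re u=1+|u|^2-|u-1|^2$. Thus $X$ determines $u$ up to conjugation. For $b\ge b_c$ it follows that $X(b+i\theta)$ is even in $\theta$ and strictly decreasing on $[0,\pi]$, so that $A_0$ is a sublevel set of $X$.

We write $z_0,\gamma_0$ for the functions \eqref{eq:zg} with $\eta=\one_{A_0}$. The rotated profile $\eta^\tau(\theta)=\eta(\theta-\tau)$ satisfies
\begin{equation}\label{eq:rot}
z_{\eta^\tau}(\beta)=z_\eta(\beta+i\tau),\qquad \gamma_{\eta^\tau}(\beta)=\gamma_\eta(\beta+i\tau)-i\tau .
\end{equation}
Functions with values in $[0,1]$ are given the weak topology of $L^2$, in which they form a compact metrizable space.

Part (i) of the next proposition is the basic positivity statement. We obtain it by taking the root of the algebraic equation as the variable in a logarithmic integral, a device that is used in \cite{GNS} to prove the positivity of a density.

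\begin{proposition}\label{prop:profile}
Let $\eta$ be a profile.
\begin{enumerate}[(i)]
\item We have $\Re\gamma_\eta'(\beta)\ge m(\Re\beta)$ for $\Re\beta>b_c$. Here $m$ is positive, increasing and independent of $\eta$, and $m(b_c+\delta)\sim\pi^{-1}\sqrt{2\delta/\chi}$ as $\delta\downarrow0$.
\item We have $\Re\gamma_\eta(b_c)\le0$, with equality only for $\eta=\one_{A_0}$. Moreover $z_0(b_c)=\gamma_0(b_c)=0$.
\item We have $z_\eta'=z_\eta-\chi\gamma_\eta'$.
\item The number $b(\eta)$ exists, is unique and is at most $\log2$. Both $b(\eta)$ and $z(\eta)$ depend continuously on $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b=\Re\beta$. Since $V(\rho+iy)$ increases with $|y|$, the curve $\{V=b\}$ meets the line $\Re u=\rho$ in exactly two points $\rho\pm iy$, $y>0$. Put
\[
m(b)=\frac1\pi\Big(\arctan\frac y\rho+\arctan\frac y{1-\rho}\Big).
\]
At these two points $\Im\ell=\mp\pi(1-m(b))$. By \eqref{eq:ode},
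\[
\Re\gamma_\eta'=1+\Big\langle\eta\Re\frac1{U-\rho}\Big\rangle
\ge1+\int_{\Re U<\rho}\Re\frac1{U-\rho}\,\frac{d\theta}{2\pi}
=1-\frac1{2\pi}\int_{\Re U<\rho}d\Im\ell=m(b).
\]
As $y\sim\sqrt{2\chi\delta}$ for $b=b_c+\delta$, this proves (i).

By \eqref{eq:X} we have
\begin{equation}\label{eq:loggamma}
\Re\gamma_\eta(b)=b-\av{\eta X}=\rho^{-1}\av{\eta\log|U-1|}.
\end{equation}
The unique maximizer of this expression is $\one_{A_0}$, so (ii) follows from \eqref{eq:mean}. Statement (iii) follows from \eqref{eq:ode}.

By (i) and (ii), the function $\Re\gamma_\eta(b)$ increases strictly from a nonpositive value to $+\infty$. At its zero, \eqref{eq:loggamma} shows that $|U-1|\le1$ somewhere on $\{V=b\}$, whence $b\le\log2$. Continuity follows from uniqueness and compactness.
\end{proof}

We turn to finite $L$. In formulas for finite $L$, the functions $U$, $\ell$, $V$ and the constant $b_c$ are taken at density $N/L$. Consider the algebraic equation
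\begin{equation}\label{eq:alg}
u^N(u-1)^{L-N}=B .
\end{equation}
The pairs consisting of a value of $B$ and an unordered choice $u_1,\dots,u_N$ of $N$ of the $L$ roots form a covering of degree $\binom LN$ outside the branch points. Let $\mathcal R$ be the corresponding compact Riemann surface, which need not be connected. It was introduced in \cite{P20}. It carries the meromorphic functions
\[
E=\sum_{i=1}^Nu_i,\qquad \Pi=(-1)^{L+N-1}B\prod_{i=1}^N\Big(1-\frac1{u_i}\Big).
\]
As we show in Proposition \ref{prop:surface} at the end of this section, the eigenvalues of $H$ are the values of $E$ at the zeros of $\Pi-1$, with multiplicities. We call $b=L^{-1}\log|B|$ the \emph{level} of such a zero. For $B\ne0$, the condition $|\Pi|=1$ and \eqref{eq:X} give
\begin{equation}\label{eq:sumlog}
\sum_{i=1}^N\log|u_i-1|=0 .
\end{equation}
In particular, all levels are at most $\log 2$.

Let $\theta_j=\pi+\frac{2\pi}L\big(j-\frac{N+1}2\big)$ for $j\in\mathbb Z/L\mathbb Z$. If $B=(-1)^{L+N-1}e^{L\beta}$ with $\Re\beta>b_c$, then the roots of \eqref{eq:alg} are the numbers $U(\beta+i\theta_j)$. For a set $S$ of $N$ indices put
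\[
z_S(\beta)=\frac1L\sum_{j\in S}U(\beta+i\theta_j),\qquad
\gamma_S(\beta)=\beta-\frac1L\sum_{j\in S}\ell(\beta+i\theta_j).
\]
Then $E=Lz_S$ and $\Pi=e^{L\gamma_S}$. The pairs describing the same point of $\mathcal R$ as $(\beta,S)$ are $(\beta+2\pi ik/L,S-k)$, $k\in\mathbb Z$, and this shift adds $2\pi ik/L$ to $\gamma_S$. Hence \emph{the eigenvalues of level greater than $b_c$ correspond bijectively to the pairs $(\beta,S)$ with $\gamma_S(\beta)=0$}, with multiplicities.

Let $\eta_S$ be the indicator of the union of the cells of length $2\pi/L$ centred at the points $\theta_j$, $j\in S$. Fix $\delta>0$. By the midpoint rule,
\begin{equation}\label{eq:mid}
\gamma_S=\gamma_{\eta_S}+O(L^{-2}),\qquad \gamma_S'=\gamma_{\eta_S}'+O(L^{-2}),\qquad z_S=z_{\eta_S}+O(L^{-2}),
\end{equation}
uniformly in $S$ and in $\Re\beta\ge b_c+\delta$, where in the last estimate $\Re\beta$ is bounded. For large $L$ we thus have $\Re\gamma_S'>0$ in this half-plane. So $\gamma_S$ has at most one zero there, and this zero is simple.

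To count the sets $S$ we use the following standard facts. They follow from Stirling's formula applied to blocks of cells; compare \cite[Theorem 5.1.2]{DZ}.
\begin{enumerate}[(a)]
\item Every neighbourhood of a profile $\eta$ contains $\eta_S$ for at least $\exp(L\av{h(\eta)}-o(L))$ sets $S$.
\item Let $\mathcal S_L$ be families of sets such that all limit points of $\eta_S$, $S\in\mathcal S_L$, lie in a compact set $Z$ of profiles. Then $|\mathcal S_L|\le\exp(L\max_Z\av{h(\eta)}+o(L))$.
\end{enumerate}
The functional $\av{h(\eta)}$ is concave and upper semicontinuous.

To prove Theorem \ref{thm:main} we also need to control the remaining eigenvalues.

\begin{lemma}\label{lem:low}
For every $\varepsilon>0$ there is $\delta>0$ such that, for large $L$, the eigenvalues of level at most $b_c+\delta$ satisfy $|E|\le\varepsilon L$, and there are at most $e^{\varepsilon L}$ of them.
\end{lemma}

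\begin{proof}
For the first claim it suffices to show that $E/L\to0$ along every sequence whose levels tend to some $b\in[-\infty,b_c]$. If $B=0$, then $\Pi\neq0$ forces all $u_i$ to vanish. If $B\ne0$ and $b=-\infty$, then all roots approach $\{0,1\}$. By \eqref{eq:sumlog} only $o(L)$ of the $u_i$ are near $1$, so $E=o(L)$.

Let $b$ be finite. The subharmonic functions $L^{-1}\log|u^N(u-1)^{L-N}-B|$ are locally bounded above and tend to $\max(V,b)$ almost everywhere. Hence the normalized counting measure of all roots tends to $\omega_b$. Every limit $\nu$ of $L^{-1}\sum_i\delta_{u_i}$ thus has mass $\rho$ and satisfies $\nu\le\omega_b$ and $\int\log|u-1|\,d\nu=0$. By \eqref{eq:X}, $|u-1|$ is larger on the left loop than on the right one. So \eqref{eq:mean} forces $\nu$ to be the restriction of $\omega_b$ to the left loop, and $\int u\,d\nu=0$.

For the second claim, let $Z_\delta$ be the set of profiles with $\Re\gamma_\eta\ge0$ somewhere on the line $\Re\beta=b_c+\delta$. By Proposition \ref{prop:profile} and \eqref{eq:rot}, these compact sets decrease to the set of rotations of $\one_{A_0}$ as $\delta\downarrow0$. Hence $\max_{Z_\delta}\av{h(\eta)}<\varepsilon$ for small $\delta$. By (b), all but $e^{\varepsilon L}$ sets $S$ satisfy $\Re\gamma_S<0$ on this line.

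For such a set, $e^{-\gamma_S}$ is a holomorphic function of $e^{-\beta}$ on a disc. It vanishes at the centre and has modulus greater than $1$ on the boundary. By Rouch\'e's theorem it takes the value $1$. After shifting $\beta$ by a multiple of $2\pi i$ we obtain a zero of $\gamma_S$ with $\Re\beta>b_c+\delta$. These zeros account for all but $e^{\varepsilon L}$ of the $\binom LN$ eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be closed and fix $\delta>0$. Consider the eigenvalues of level greater than $b_c+\delta$ with $E/L\in F$. For large $L$ each set $S$ contributes at most one of them, and the corresponding $\beta$ satisfies $\Re\beta\le\log2$ and $|\Im\beta|\le\pi$. By \eqref{eq:mid}, every limit point $(\beta,\eta)$ of $(\beta,\eta_S)$ satisfies $\gamma_\eta(\beta)=0$ and $z_\eta(\beta)\in F$. By \eqref{eq:rot}, the profile $\eta^\tau$ with $\tau=\Im\beta$ has $z(\eta^\tau)\in F$, so $\av{h(\eta)}\le\sup_Fs_\rho$. Now (b) gives the upper bound for these eigenvalues. If $F\cap K_\rho$ is empty, there are none for large $L$.

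The eigenvalues of lower level are covered by Lemma \ref{lem:low}. If $0\notin F$, none of them contributes once $\delta$ is small. If $0\in F$, there are at most $e^{\varepsilon L}$ of them, while $\sup_Fs_\rho\ge0$.

For the lower bound let $\eta$ be a profile with $z(\eta)\in O$. If $b(\eta)=b_c$, then $z(\eta)=0$ and $\av{h(\eta)}=0$, and the eigenvalue $0$ suffices. Otherwise write $\gamma_\eta(b(\eta))=i\tau$. Then $\gamma_{\eta^\tau}$ vanishes at $\beta=b(\eta)-i\tau$, and $z_{\eta^\tau}(\beta)=z(\eta)$. By Hurwitz's theorem, for large $L$ every $S$ with $\eta_S$ in a suitable neighbourhood of $\eta^\tau$ yields a zero of $\gamma_S$ near $\beta$ at which $z_S\in O$. Now apply (a).

For the Hausdorff convergence, apply the upper bound to $\{z:\dist(z,K_\rho)\ge\varepsilon\}$ and the lower bound to finitely many small discs centred on $K_\rho$.
\end{proof}

\begin{remark}
For fixed $b$ the constraints on $\eta$ are linear. The minimax theorem therefore gives the finite dimensional formula
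\[
s_\rho(z)=\sup_{b\ge b_c}\ \inf_{\lambda\in\mathbb C,\ \kappa,\alpha\in\mathbb R}
\Big\{\big\langle\log\big(1+e^{\Re(\lambda U)+\kappa X+\alpha}\big)\big\rangle-\Re(\lambda z)-\kappa b-\alpha\rho\Big\},
\]
where $U$ and $X$ are evaluated at $b+i\theta$.
\end{remark}

The traces of the powers of $H$ are studied in \cite{P13}. They determine only the holomorphic moments of the eigenvalues. The next theorem gives the limit law in the plane.

\begin{theorem}\label{thm:clt}
Let $E$ be chosen uniformly among the eigenvalues of $H$, and let $N/L\to\rho$. Then $L^{-1/2}\big(E-N(L-N)/L\big)$ converges in law to the centred complex Gaussian variable $Z$ with
\[
\mathbb E Z^2=\chi^2,\qquad \mathbb E|Z|^2=\chi\Big(1+\sum_{n\ge1}c_n^2\Big).
\]
\end{theorem}

\begin{proof}
Choose $S$ uniformly at random. Then $\eta_S$ tends in probability to the constant profile, for which $\gamma_\eta(\beta)=\beta$. With probability tending to one, $\gamma_S$ therefore has a zero $\beta_S$, and $\beta_S\to0$ in probability. These zeros account for a proportion $1-o(1)$ of all eigenvalues.

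The sum of all roots of \eqref{eq:alg} is $L-N$. So the normalized eigenvalue equals $Z_L(\beta_S)$, where
\[
Z_L(\beta)=L^{-1/2}\sum_j\Big(\one_S(j)-\frac NL\Big)U(\beta+i\theta_j).
\]
The second moments of $Z_L$ are bounded on a disc around $0$. By Cauchy's formula, $Z_L(\beta_S)-Z_L(0)\to0$ in probability. By the central limit theorem for sampling without replacement from a bounded population \cite{Ha}, $Z_L(0)$ is asymptotically Gaussian. Its limiting covariance is $\chi$ times that of $U(i\theta)$ for uniform $\theta$. It remains to use \eqref{eq:LB} and $c_1=\chi/2$.
\end{proof}

We close the section with the description of the spectrum that was used above. It is a form of completeness of the Bethe ansatz; compare \cite{BDS,IM,P20}. We include a short proof.

\begin{proposition}\label{prop:surface}
For $1\le N<L$ we have $\det(\lambda-H)=\prod(\lambda-E(P))$, where $P\in\mathcal R$ runs through the zeros of $\Pi-1$, repeated according to their order.
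\end{proposition}

\begin{proof}
Up to sign, $\Pi$ is the product of the numbers $u_i-1$ and of the roots that were not chosen. So $\Pi$ and $E$ have poles only over $B=\infty$, where $\Pi/B\to\pm1$. Hence $\Pi$ is nonconstant on every component of $\mathcal R$ and has total degree $\binom LN$.

We identify configurations with integer vectors $x_1<\dots<x_N<x_1+L$, modulo the shift $x\mapsto(x_2,\dots,x_N,x_1+L)$. Let $e_j$ be the $j$-th unit vector. Define
\[
(H_g\psi)(x)=\sum_j\big(\psi(x)-g\psi(x+e_j)\big),
\]
where the sum is over the particles that can jump, so that $H_1=H$. For a point of $\mathcal R$ with $B\ne0,\infty$ consider the Bethe function
\[
f(x)=\det\Big[(1-u_i)^{x_j}\Big(\frac{u_i}{u_i-1}\Big)^j\Big]_{i,j=1}^N,\qquad x\in\mathbb Z^N .
\]
It satisfies $\sum_{j=1}^N(f(x)-f(x+e_j))=Ef(x)$. By \eqref{eq:alg}, the shift multiplies $f$ by $\Pi$. If $x_{j+1}=x_j+1$, then $f(x+e_j)-f(x)$ is a determinant with two equal columns and vanishes. By the shift, the same holds for $j=N$ if $x_N+1=x_1+L$. Consequently, if $\Pi=g^L$, then $\psi=g^{-\sum x_j}f$ is a function of the configuration and $H_g\psi=E\psi$.

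Take any $N$ distinct solutions $\zeta_i$ of $\zeta^L=(-1)^{N-1}$, and put $u_i=\phi^{-1}(-g\tau\zeta_i)$ with $g>0$ large. Then $\Pi=g^L\tau^L\prod(1-1/u_i)$. By the implicit function theorem, $\Pi=g^L$ holds for some $\tau=\tau(g)$ which tends to $1$ as $g\to\infty$. This produces $\binom LN$ distinct points, hence all solutions of $\Pi=g^L$.

As $g\to\infty$, the corresponding functions $\psi$ tend to the functions $\det[\zeta_i^{x_j}]$, which form a basis. For large $g$ we therefore have
\[
\det(\lambda-H_g)=\prod_{\Pi(P)=g^L}(\lambda-E(P)).
\]
Both sides are entire functions of $g$, so the identity holds at $g=1$.
\end{proof}

\section{Application to the edge of the spectrum}

\subsection{Arcs and boundary points}

Call a profile an \emph{arc} if it is a rotation of $\one_{A_0}$. Arcs correspond to states with consecutive Bethe roots. By \eqref{eq:rot}, the points $z(\eta)$ given by arcs form the closed curve
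\[
C_\rho=\{z_0(\beta):\ \Re\beta\ge b_c,\ \Re\gamma_0(\beta)=0\}.
\]
We insert \eqref{eq:LB} into \eqref{eq:zg}, and use the reflection formula for the gamma function and Proposition \ref{prop:profile}(iii). This gives
\[
z_0(\beta)=\chi-\frac{\sin\pi\rho}{\pi}e^\beta-\sum_{n\ge1}a_ne^{-n\beta},\qquad
\gamma_0(\beta)=\beta+\sum_{n\ge1}\frac{n+1}{\chi n}\,a_ne^{-n\beta},
\]
where
\[
a_n=\Big(\frac{\sin\pi\rho n}{\pi n}\Big)^2\,\frac{\Gamma(1+\rho n)\,\Gamma(1+(1-\rho)n)}{(n+1)!}\ge0 .
\]

\begin{proposition}\label{prop:jordan}
The set $C_\rho$ is a Jordan curve through $0$, and the closed domain $D_\rho$ bounded by it is contained in $K_\rho$.
\end{proposition}

\begin{proof}
We have $2\pi iz_0'(\beta)=U(\beta+i\pi+i\pi\rho)-U(\beta+i\pi-i\pi\rho)$, which tends to $0$ as $\beta\downarrow b_c$. Hence
\[
\sum_{n\ge1} na_ne^{-(n+1)b_c}=\frac{\sin\pi\rho}\pi .
\]
Regard $z_0$ as a function of $\zeta=e^\beta$. Its difference quotient at two points $\zeta_1,\zeta_2$ is
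\[
-\frac{\sin\pi\rho}\pi+\sum_{n\ge1}a_n\sum_{k=1}^n\zeta_1^{-k}\zeta_2^{k-n-1}.
\]
This is nonzero if $|\zeta_1|\ge e^{b_c}$ and $|\zeta_2|>e^{b_c}$. Since only one arc has $b(\eta)=b_c$, the curve $C_\rho$ is simple.

For $0\le r\le1$, the loops $\tau\mapsto z\big(r\one_{A_0+\tau}+(1-r)\rho\big)$ contract $C_\rho$ to a point within $K_\rho$. Hence $K_\rho$ contains every point inside $C_\rho$.
\end{proof}

The reverse inclusion amounts to showing that boundary points come from arcs. We first derive a necessary condition.

\begin{lemma}\label{lem:mult}
Let $z(\eta)\in\partial K_\rho$ and $b=b(\eta)>b_c$. Then there are $\lambda\in\mathbb C\setminus\{0\}$ and $\kappa,\alpha\in\mathbb R$ such that, with $\Sigma(\theta)=(\lambda U+\kappa\ell)(b+i\theta)$,
\begin{equation}\label{eq:mult}
\eta=\one_A,\qquad A=\{\Re\Sigma>\alpha\},\qquad \int_Ad\Sigma=2\pi i\kappa .
\end{equation}
The last condition is equivalent to $\lambda z_\eta'(b)=\kappa\gamma_\eta'(b)$.
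\end{lemma}

\begin{proof}
By Proposition \ref{prop:profile}(i) and the implicit function theorem, $z(\cdot)$ is continuously differentiable near $\eta$ in the supremum norm. In the direction $\dot\eta=\tilde\eta-\eta$, where $\tilde\eta$ is any profile, its derivative is
\[
\dot z=\av{\dot\eta U}+\frac{z_\eta'}{\Re\gamma_\eta'}\av{\dot\eta X}.
\]
These vectors form a convex set. If $0$ were an interior point of it, then $z(\cdot)$ would map a small triangle of profiles onto a neighbourhood of $z(\eta)$. So there is $\lambda\ne0$ with $\Re(\lambda\dot z)\le0$ for all $\tilde\eta$. With
\begin{equation}\label{eq:kappa}
\kappa=\Re(\lambda z_\eta')/\Re\gamma_\eta' ,
\end{equation}
this says that $\eta$ maximizes $\av{\eta\Re\Sigma}$ among all profiles.

The function $\Re\Sigma$ is real analytic, and it is not constant unless $\lambda=\kappa=0$. Indeed, if it is constant, then its odd part in $\theta$ gives $\Im\lambda=0$, and $\Re U$ is not an affine function of $X$ by \eqref{eq:X}. Hence $\eta$ is the indicator of a superlevel set $A$ of $\Re\Sigma$. Finally,
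\[
\lambda z_\eta'-\kappa\gamma_\eta'=\frac1{2\pi i}\int_Ad\Sigma-\kappa .
\]
The real part vanishes by \eqref{eq:kappa}. The imaginary part vanishes because $\Re\Sigma=\alpha$ at all endpoints of $A$.
\end{proof}

For $b$ near $b_c$ the curve $\{V=b\}$ is far from convex, and a superlevel set of $\Re\Sigma$ can have several components. At half filling, the last condition in \eqref{eq:mult} rules this out.

\begin{lemma}\label{lem:half}
Let $\rho=1/2$, $b>b_c$ and $(\lambda,\kappa)\ne(0,0)$. Suppose that $A=\{\Re\Sigma>\alpha\}$ has length $\pi$ and that $\int_Ad\Sigma=2\pi i\kappa$. Then $\Re\Sigma-\alpha$ has exactly two zeros, both simple.
\end{lemma}

\begin{proof}
In the coordinate $\ell=X+iY$, $|Y|<\pi$, the curve $\{V=b\}$ is given by
\[
\cosh X-\cos Y=d,\qquad d=\tfrac12e^{-2b}\in(0,2),
\]
and on it $U=\frac12+(\sinh X-i\sin Y)/(2d)$. We will use the quantity
\[
Q=\sinh^2X\cos Y+\cosh X\sin^2Y=d(1+\cosh X\cos Y).
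\]
It is positive, since for $\cos Y<0$ the inequality $d<2$ gives $1+\cosh X\cos Y>(1+\cos Y)^2$.

Assume first that $\kappa\ne0$, and write $\lambda/(2d\kappa)=-p+iq$. Then $\Sigma=\lambda/2+\kappa(f+iT)$, where
\[
f=X-p\sinh X+q\sin Y,\qquad T=Y+p\sin Y+q\sinh X .
\]
The shift $\theta\mapsto\theta+\pi$ changes the signs of $X,Y,f$ and $T$. Since $A$ has length $\pi$, we conclude that $\Re\Sigma-\alpha=\kappa f$.

\emph{Step 1: $p^2+q^2>1$.} Suppose that $p^2+q^2\le1$. By symmetry we may take $q\ge0$. Follow the half $X\ge0$ of the curve in the direction of decreasing $Y$, omitting its initial point. Let $P_1,\dots,P_k$ be the points of this half at which $f$ changes sign on the closed curve. As $f$ is odd, $k$ is odd, and the hypothesis on $\int_Ad\Sigma$ reads
\begin{equation}\label{eq:alt}
|T(P_1)-T(P_2)+\dots+T(P_k)|=\pi .
\end{equation}

We claim that $|T|<\pi$ at every zero of $f$. There we have
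\[
X^2+(T-Y)^2=(p^2+q^2)(\sinh^2X+\sin^2Y)\le\sinh^2X+\sin^2Y .
\]
Put $\sigma=\sinh(|X|/2)$ and $y=\pi-|Y|$. The inequality $d<2$ means that $\sigma<\sin(y/2)$, so $y_1=2\arcsin\sigma$ is less than $y$. Differentiation shows that $\operatorname{arsinh}\sigma+\arcsin\sigma\ge2\sigma$. Hence
\[
X^2+y_1^2\ge8\sigma^2=\sinh^2X+\sin^2y_1 .
\]
Since $y^2-\sin^2y$ is strictly increasing, we get $(T-Y)^2\le\sinh^2X-X^2+\sin^2y<y^2$. This proves the claim.

Next we claim that $T(P_1)\ge\dots\ge T(P_k)$. As $Y+p\sin Y$ is nondecreasing, it suffices to show for $q>0$ that $X$ decreases along the sequence. A zero of $f$ with $X,Y>0$ satisfies
\[
\Big(p-\frac X{\sinh X}\Big)\frac{\sinh X}{\sin Y}=q .
\]
Both factors increase with $X$ along the curve, the second one with derivative $Q/\sin^3Y$. So there is at most one such zero, and it has $X/\sinh X<p$. The zeros with $Y\le0$ have $X/\sinh X\ge p$, hence smaller $X$, and $X$ decreases along that quarter of the curve. This proves the second claim.

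The alternating sum in \eqref{eq:alt} therefore lies in $[T(P_k),T(P_1)]\subset(-\pi,\pi)$, which is a contradiction.

\emph{Step 2: $f$ has no multiple zero if $p^2+q^2>1$.} The vector $(\sin Y,-\sinh X)$ is tangent to the curve. At a multiple zero, $(p,q)$ thus solves the linear system
\[
p\sinh X-q\sin Y=t,\qquad p\cosh X\sin Y+q\sinh X\cos Y=\sin Y
\]
with $t=X$. The determinant is $Q>0$, and the solution is an affine function of $t$. For $t=\tanh X$ it is $(1/\cosh X,0)$. For $t=\sinh X$ it is
\[
(p,q)=(1,0)-\frac{(\cosh X-1)\sin Y}{Q}\,(\sin Y,\sinh X),
\]
and then
\[
p^2+q^2-1=\frac{d(d-2)\sinh^2X\sin^2Y}{Q^2}\le0 .
\]
Since $X$ lies between $\tanh X$ and $\sinh X$, the solution for $t=X$ lies in the closed unit disc.

The number of zeros of $f$ is therefore constant on the connected set $p^2+q^2>1$. For $q=0$ and $p>1$ the zeros are the two points with $X=0$.

If $\kappa=0$, the same symmetry gives $\Re\Sigma-\alpha=-p\sinh X+q\sin Y$ with some $(p,q)\neq(0,0)$. Its zeros are simple because $Q\ne0$. Deforming to $q=0$ shows again that there are two.
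\end{proof}

\subsection{The neighbourhood of the origin}

In this subsection $\rho$ is arbitrary, and all estimates are locally uniform in $\rho$. Put $v=U-\rho$. Near $u=\rho$, in the upper half-plane,
\[
\log\phi=b_c+i\pi(1-\rho)-\frac{v^2}{2\chi}+O(v^3),\qquad
\ell=\log\frac\rho{1-\rho}-i\pi+\frac v\chi+O(v^2),
\]
and the conjugate formulas hold in the lower half-plane. We have
\[
\gamma_0'(\beta)=1-\frac{\ell(\beta+i\pi+i\pi\rho)-\ell(\beta+i\pi-i\pi\rho)}{2\pi i},\qquad (z_0+\chi\gamma_0)'=z_0 .
\]
For complex $\delta=\beta-b_c\to0$ the first formula gives $\gamma_0'\sim\pi^{-1}\sqrt{2\delta/\chi}$. Integrating, we obtain
\begin{equation}\label{eq:cusp}
\gamma_0\sim\frac2{3\pi}\sqrt{\frac2\chi}\,\delta^{3/2},\qquad z_0+\chi\gamma_0\sim-\frac25\chi\delta\gamma_0 .
\end{equation}

Now let $b=b_c+\delta$ with $\delta>0$ small. We parametrize the upper and lower halves of $\{V=b\}$ by $\theta=\pm(\pi(1-\rho)+\delta t)$, so that $A_0$ corresponds to $t\ge0$. Define real functions $x(t),y(t)$ by $x+iy=i\sqrt{1+it}$. Then
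\[
y^2=1+x^2,\qquad t=-2xy .
\]
Let $X_0$ be the value of $X$ at $t=0$, and let $W=\int_{X_0}^X|v|^2\,dX$. The expansions above give, for bounded $t$ and together with first derivatives in $t$,
\begin{equation}\label{eq:loc}
\frac{v}{\sqrt{2\chi\delta}}\to x\pm iy,\qquad
\frac{X-X_0}{\sqrt{2\delta/\chi}}\to x,\qquad
\frac{W}{\sqrt{2\chi}\,\delta^{3/2}}\to2x+\frac43x^3 .
\end{equation}
Together with the monotonicity of $X$ they also give, on the whole part $|t|\ge1$ of the curve,
\begin{equation}\label{eq:glob}
|v|\asymp|X-X_0|\asymp(\delta|t|)^{1/2},\qquad |W|\asymp(\delta|t|)^{3/2}.
\end{equation}

For a profile $\eta$ put $\xi=|\eta-\one_{A_0}|$. The function $\eta-\one_{A_0}$ has mean zero and the sign of $X-X_0$. By \eqref{eq:X}, $\Re U-\chi X-W$ is constant. Hence $b(\eta)=b$ is equivalent to the first of the following equations, and then the second one holds:
\begin{equation}\label{eq:xi}
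\av{\xi\,|X-X_0|}=\gamma_0(b),\qquad \Re z(\eta)=z_0(b)+\chi\gamma_0(b)+\av{\xi\,|W|}.
\end{equation}
In the variable $t$, the mean is $\av{\cdot}=\frac\delta{2\pi}\sum_\pm\int\cdot\,dt$.

\begin{lemma}\label{lem:origin}
\begin{enumerate}[(i)]
\item If $z(\eta)\to0$, then $b(\eta)\to b_c$.
\item There is $\delta_0>0$, locally uniform in $\rho$, such that every profile with $z(\eta)\in\partial K_\rho$ and $b(\eta)<b_c+\delta_0$ is an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness it suffices to exclude $z(\eta)=0$ with $b(\eta)>b_c$. Theorem \ref{thm:main} shows that $K_\rho\subset\{\Re z\ge0\}$, so $0\in\partial K_\rho$. Lemma \ref{lem:mult} and Proposition \ref{prop:profile}(iii) give $\kappa=-\chi\lambda$. Thus $\lambda$ is real, and $\Re\Sigma$ is a strictly monotone function of $X$ by \eqref{eq:X}. So $\eta$ is an arc. By the proof of Proposition \ref{prop:jordan}, the only arc with $z(\eta)=0$ has $b(\eta)=b_c$.

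(ii) Consider a sequence of profiles with $z=z(\eta)\in\partial K_\rho$ and $0<\delta=b(\eta)-b_c\to0$, where $\rho$ may vary and converges in $(0,1)$. It suffices to find an arc among them. By \eqref{eq:cusp}--\eqref{eq:xi},
\[
\av\xi=O(\delta),\qquad z=z_0(b)+\av{(\eta-\one_{A_0})v}=O(\delta^{3/2}).
\]
Lemma \ref{lem:mult} gives $\kappa=\lambda(z/\gamma_\eta'-\chi)$, and $|\gamma_\eta'|\ge m(b)\asymp\delta^{1/2}$. So $\Sigma$ is a nonzero real multiple of $(1+\delta\mu)U-\chi\ell$, where
\[
\mu=\frac{z}{\chi\delta\gamma_\eta'}+o(1)
\]
is bounded. Hence $A$ is a sublevel or superlevel set of $f=W+\delta\Re(\mu v)$.

For $|t|$ larger than a fixed constant, $f$ has the sign of $-t$ and is of order $(\delta|t|)^{3/2}$. As $\av\xi\to0$, the set $A$ is a sublevel set. As $A$ and $A_0$ have the same length, the level is $O(\delta^{3/2})$. Therefore $\xi$ vanishes outside a fixed bounded range of $t$, and \eqref{eq:xi} gives
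\[
\sum_\pm\int\xi|x|\,dt\to\frac43,\qquad \Re z=O(\delta^{5/2}).
\]
Using $|\Im(1/\gamma_\eta')|\le1/(2m(b))$ and $|\Im z|\le\av{\xi|\Im v|}$, we find
\[
|\Re\mu|\le\frac{|\Im z|}{2\chi\delta\,m(b)}+o(1)\le\frac14\sum_\pm\int\xi y\,dt+o(1).
\]
Now $y-2|x|$ is negative for $|t|>4/3$ and lies in $[0,1)$ for $0<|t|\le4/3$. Thus
\[
\limsup\sum_\pm\int\xi y\,dt\le\frac83+2\int_{-4/3}^{4/3}(y-2|x|)\,dt<8 .
\]
Along a subsequence we therefore have $\mu\to\mu_1+i\mu_2$ with $\mu_1>-2$.

By \eqref{eq:loc}, $f/(\sqrt{2\chi}\,\delta^{3/2})$ converges locally in $C^1$, on the two halves of the curve, to
\[
f_\pm=(2+\mu_1)x+\tfrac43x^3\mp\mu_2y .
\]
Since $f_-(-t)=-f_+(t)$, the equality of the lengths of $A$ and $A_0$ forces the rescaled level to tend to $0$. The function $f_\pm/y$ has a positive derivative with respect to $x$, so $f_+$ and $f_-$ each have one zero, which is simple. Hence $A$ eventually has exactly two endpoints.
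\end{proof}

We can now prove the law with exponent $2/5$. For $\xi:(0,\infty)\to[0,1]$ put
\[
I(\xi)=\frac2\pi\int_0^\infty h(\xi)\,dt,\qquad
J(\xi)=\frac{8\sqrt2}{15\pi}\Big(2+5\int_0^\infty\xi|x|^3\,dt\Big),
\]
and define
\[
c_*=\sup\Big\{I(\xi)\,J(\xi)^{-2/5}:\ \int_0^\infty\xi|x|\,dt=\frac13\Big\}.
\]
This constant is positive. It is finite because of the inequality
\begin{equation}\label{eq:young}
h(\xi)\le r\xi+e^{-r},\qquad r\ge0 .
\end{equation}

\begin{theorem}\label{thm:entropy}
For every $\rho\in(0,1)$ we have $s_\rho(z)\le s_\rho(\Re z)$, and
\[
s_\rho(\varepsilon)\sim c_*\,\chi^{-1/5}\varepsilon^{2/5}\qquad\text{as }\varepsilon\downarrow0 .
\]
\end{theorem}

\begin{proof}
Replacing $\eta(\theta)$ by $\frac12(\eta(\theta)+\eta(-\theta))$ preserves $b(\eta)$, replaces $z(\eta)$ by its real part, and does not decrease $\av{h(\eta)}$. This proves the inequality.

For the lower asymptotic bound, it suffices to consider functions $\xi$ with compact support and $\sup\xi<1$. Indeed, one can truncate $\xi$ and then restore the constraint by mixing with $\frac12\one_{(0,t_0)}$ for a large fixed $t_0$, with small positive weight.

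Extend such a $\xi$ evenly in $t$ and use it on both halves of the curve. Since it is even, it defines a profile. By \eqref{eq:cusp} and \eqref{eq:loc}, the first equation of \eqref{eq:xi} holds after we multiply $\xi$ by a factor $1+o(1)$ that depends continuously on $\delta$. The resulting $z(\eta)$ is real and continuous in $\delta$, and
\[
z(\eta)\sim\sqrt\chi\,J(\xi)\,\delta^{5/2},\qquad \av{h(\eta)}\sim I(\xi)\,\delta .
\]
So $z(\eta)$ takes all small positive values, and the lower bound follows.

For the upper bound take optimal profiles with $z(\eta)=\varepsilon\to0$. Then $\delta=b(\eta)-b_c\to0$ by Lemma \ref{lem:origin}(i). Applying \eqref{eq:young} with $r=|X-X_0|/\sqrt\delta$ gives $\av{h(\eta)}=\av{h(\xi)}=O(\delta)$. Along subsequences with $\varepsilon/\delta^{5/2}\to\infty$ there is thus nothing to prove.

If $\varepsilon/\delta^{5/2}$ is bounded, then so is $\sum_\pm\int\xi|t|^{3/2}dt$, by \eqref{eq:glob} and \eqref{eq:xi}. Hence the integrals of $\xi|t|^{1/2}$ and, by \eqref{eq:young}, of $h(\xi)$ over $|t|>t_0$ tend to $0$ uniformly as $t_0\to\infty$. Take local weak limits of $\xi$ on the four half-lines, and let $\xi_\infty$ be their average. By \eqref{eq:xi}, $\xi_\infty$ satisfies the constraint in the definition of $c_*$. Concavity and semicontinuity give
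\[
\limsup\frac{\av{h(\eta)}}\delta\le I(\xi_\infty),\qquad
\liminf\frac{\varepsilon}{\sqrt\chi\,\delta^{5/2}}\ge J(\xi_\infty),
\]
which completes the proof.
\end{proof}

\subsection{The envelope and its spikes}

\begin{theorem}\label{thm:envelope}
\begin{enumerate}[(i)]
\item For all $\rho$ in an open interval containing $1/2$ we have $K_\rho=D_\rho$.
\item For every $\rho\in(0,1)$ the sets $K_\rho$ and $D_\rho$ coincide in a neighbourhood of $0$, and their boundary satisfies \eqref{eq:53} as $z\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We claim that for $\rho$ close or equal to $1/2$, every profile giving a boundary point is an arc. Suppose not, and take counterexamples $\eta_n$ at densities $\rho_n\to1/2$. By Lemma \ref{lem:origin}(ii), the numbers $b(\eta_n)$ stay away from $b_c$. Normalize the multipliers of Lemma \ref{lem:mult} by $|\lambda|^2+\kappa^2=1$, and pass to a subsequence along which $b,\lambda,\kappa,\alpha$ converge.

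The limit of $\Re\Sigma$ is analytic and not constant, so the sets $A$ converge as well, and the limit satisfies the hypotheses of Lemma \ref{lem:half}. Hence $\Re\Sigma-\alpha$ has exactly two zeros for large $n$, and $\eta_n$ is an arc. This contradiction proves the claim.

So $\partial K_\rho\subset C_\rho$. The complement of $D_\rho$ is connected and unbounded and does not meet $\partial K_\rho$. It is therefore disjoint from $K_\rho$, and Proposition \ref{prop:jordan} gives $K_\rho=D_\rho$.

(ii) By Lemma \ref{lem:origin}, all points of $\partial K_\rho$ near $0$ lie on $C_\rho$. By the Schoenflies theorem, $0$ has arbitrarily small neighbourhoods $O$ for which $O\setminus D_\rho$ is connected. This set does not meet $\partial K_\rho$ and contains points with $\Re z<0$. So it is disjoint from $K_\rho$.

On $C_\rho$ we have $\Re\gamma_0=0$. By \eqref{eq:cusp}, this forces $\arg\delta\to\pm\pi/3$ as $z\to0$, and
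\[
|\Im z|\sim\frac{2\sqrt{2\chi}}{3\pi}|\delta|^{3/2},\qquad \Re z\sim\frac{\sqrt3}5|\delta|\,|\Im z| .
\]
Eliminating $|\delta|$ gives \eqref{eq:53}.
\end{proof}

We finally look at the boundary on the scale of order one. Let $\rho=1/2$ and $z_*=z_0(\beta_*)\in C_\rho\setminus\{0\}$. Near $z_*$ the function $G=\gamma_0\circ z_0^{-1}$ is conformal. The image of $\{\Re\gamma_0>0\}$ under $z_0$ is connected and unbounded and avoids $C_\rho$. Hence $K_\rho$ is given by $\Re G\le0$ near $z_*$.

The next theorem says that in the coordinate $LG(E/L)$ the eigenvalues lie in a row of cones, whose vertices are the points of $2\pi i\mathbb Z$ and are attained, all up to an error $O(1/L)$. Since $\Im G$ increases by $2\pi$ once around $C_\rho$, the spikes are indexed by the $L$-th roots of unity, in agreement with \cite{NPH}.

\begin{theorem}\label{thm:spikes}
Let $L=2N$. There are a neighbourhood $O$ of $z_*$ and a constant $M$ such that, for large $L$, every eigenvalue with $E/L\in O$ satisfies
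\[
\dist\big(LG(E/L),2\pi i\mathbb Z\big)\le-M\Re\big(LG(E/L)\big)+M/L .
\]
Moreover, every point of $2\pi i\mathbb Z\cap LG(O)$ is within $M/L$ of $LG(E/L)$ for some eigenvalue $E$.
\end{theorem}

\begin{proof}
For $S=\{1,\dots,N\}$ we have $\eta_S=\one_{A_0}$. By \eqref{eq:mid} and Rouch\'e's theorem, the equation $\gamma_S(\beta)=2\pi ik/L$ has a solution within $O(L^{-2})$ of that of $\gamma_0(\beta)=2\pi ik/L$. There $\Pi=1$, which proves the second statement.

By the proofs of Theorem \ref{thm:envelope} and Proposition \ref{prop:jordan}, the only profile giving $z_*$ is the arc $A_*=A_0+\Im\beta_*$. Since $\Re G\le0$ on $K_\rho$ near $z_*$, we can take $\lambda=G'(z_*)$ in the proof of Lemma \ref{lem:mult}, and then $\kappa=1$. By Lemma \ref{lem:half}, the corresponding function $\Re\Sigma-\alpha$ has simple zeros at the endpoints of $A_*$ and no others.

Let $O$ be small and $L$ large, and let $E/L\in O$. By Lemma \ref{lem:low} and compactness, $E$ belongs to a pair $(\beta,S)$ such that $\Re\beta$ is close to $\Re\beta_*$ and $\eta_S$ is close to the indicator of $A_*-\Im\beta$. As the latter is an indicator, closeness holds in $L^1$.

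Divide the circle into two blocks of consecutive cells, cutting near the midpoint of this arc and near its antipode. Choose $k$ such that $S'=\{1+k,\dots,N+k\}$ is close to the arc, has as many elements as $S$ in each block, and makes $\beta_1=\beta+2\pi ik/L$ close to $\beta_*$. Put $\xi=\eta_S-\eta_{S'}$, and let $\Delta$ be the mean of $|\xi(\theta)|$ times the distance from $\theta$ to the endpoints of the arc $\eta_{S'}$. Then $\Delta$ is small. Since $\xi$ has integral zero over each block, both $\av{\xi U}$ and $\av{\xi\ell}$ are $O(\Delta)$.

By \eqref{eq:rot} and \eqref{eq:mid},
\[
\frac EL=z_0(\beta_1)+\av{\xi U}+O(L^{-2}),\qquad
\gamma_0(\beta_1)-\frac{2\pi ik}L=\av{\xi\ell}+O(L^{-2}).
\]
With $\Sigma_1=G'(z_0(\beta_1))\,U+\ell$ it follows that
\[
G(E/L)-\frac{2\pi ik}L=\av{\xi\Sigma_1}+O(\Delta^2+L^{-2}).
\]
The identity $G'z_0'=\gamma_0'$ shows that $\Re\Sigma_1$ has the same value at both endpoints of $\eta_{S'}$. After a rotation, $\Re\Sigma_1$ is also $C^1$-close to $\Re\Sigma$. It therefore exceeds this value inside the arc, and falls below it outside, by at least a constant $c>0$ times the distance to the endpoints. Since $\xi\le0$ inside and $\xi\ge0$ outside, we get $\Re\av{\xi\Sigma_1}\le-c\Delta$. Hence
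\[
-\Re G(E/L)\ge\frac c2\Delta-O(L^{-2}),\qquad \Big|G(E/L)-\frac{2\pi ik}L\Big|=O(\Delta+L^{-2}),
\]
and the first statement follows.
\end{proof}

\begin{remark}
Theorems \ref{thm:main}, \ref{thm:clt}, \ref{thm:entropy} and \ref{thm:envelope}(ii) hold at every density, as does the inclusion $D_\rho\subset K_\rho$. The global equality $K_\rho=D_\rho$ is proved only for $\rho$ near $1/2$, because Lemma \ref{lem:half} uses the symmetry between particles and holes. We expect it to hold for all $\rho$, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} J. Baik and Z. Liu,
Fluctuations of TASEP on a ring in relaxation time scale,
\emph{Comm. Pure Appl. Math.} 71 (2018), 747--813.

\bibitem{BDS} E. Brattain, N. Do and A. Saenz,
The completeness of the Bethe ansatz for the periodic ASEP,
preprint arXiv:1511.03762.

\bibitem{DZ} A. Dembo and O. Zeitouni,
Large deviations techniques and applications,
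2nd edition, Springer, New York, 1998.

\bibitem{DL} B. Derrida and J.L. Lebowitz,
Exact large deviation function in the asymmetric exclusion process,
\emph{Phys. Rev. Lett.} 80 (1998), 209--213.

\bibitem{GNS} W. Gawronski, T. Neuschel and D. Stivigny,
Jacobi polynomial moments and products of random matrices,
arXiv preprint, 2014.

\bibitem{GM} O. Golinelli and K. Mallick,
Spectral gap of the totally asymmetric exclusion process at arbitrary filling,
\emph{J. Phys. A} 38 (2005), 1419--1425.

\bibitem{GS} L.-H. Gwa and H. Spohn,
Bethe solution for the dynamical-scaling exponent of the noisy Burgers equation,
\emph{Phys. Rev. A} 46 (1992), 844--854.

\bibitem{Ha} J. H\'ajek,
Limiting distributions in simple random sampling from a finite population,
\emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 361--374.

\bibitem{IM} S. Iwao and K. Motegi,
Bethe roots for periodic TASEP and algebraic curve,
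preprint, 2025.

\bibitem{NPH} G. Nakerst, T. Prosen and M. Haque,
The spectral boundary of the Asymmetric Simple Exclusion Process (ASEP) -- free fermions, Bethe ansatz and random matrix theory,
arXiv:2402.00662.

\bibitem{P13} S. Prolhac,
Spectrum of the totally asymmetric simple exclusion process on a periodic lattice -- bulk eigenvalues,
\emph{J. Phys. A} 46 (2013), 415001, arXiv:1306.2263.

\bibitem{P20} S. Prolhac,
Riemann surface for TASEP with periodic boundaries,
\emph{J. Phys. A} 53 (2020), 445003, arXiv:2006.15096.

\bibitem{Sp} F. Spitzer,
Interaction of Markov processes,
\emph{Adv. Math.} 5 (1970), 246--290.

\end{thebibliography}
\end{document}
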